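\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Riesz transforms and product Hardy spaces]{Riesz transforms and product Hardy spaces on stratified groups: beyond the Stein--Weiss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
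Cowling, Fan, Li and Yan characterised $\Hs^1$ on a product of two stratified groups by double Riesz transformations. We ask for which $p$ the same first order operators characterise $\Hs^p$. On any finite product they do so when $p$ exceeds the largest of certain critical exponents $p(G)<1$ of the factors. We prove that $p(\R^n)<(n-1)/n$ when $n\ge2$, so the exponent of Stein and Weiss is not the limit of the Riesz characterisation, even with one factor. On a group of homogeneous dimension $Q$ we show that $p(G)\ge (Q-1)/(Q+1)$. For all but finitely many groups of Heisenberg type we give an explicit upper bound, which determines $1-p(G)$ asymptotically up to a factor of $2$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The theory of Hardy spaces in several real variables grew out of a subharmonicity theorem. Stein and Weiss \cite{SW} proved that if $F$ is the gradient of a harmonic function on $\R^n\times\R_+$, then $|F|^p$ is subharmonic when $p\ge(n-1)/n$. With the work of Fefferman and Stein \cite{FeS}, this shows that the identity and the $n$ Riesz transformations characterise $\Hs^p(\R^n)$ when $p>(n-1)/n$. Subharmonicity fails for smaller $p$, as the Newtonian potential shows. The usual way to reach smaller exponents is to add iterated Riesz transformations, following Calder\'on and Zygmund \cite{CZ}. Some restriction on $p$ is unavoidable for the first order system: Wolff \cite{W} found counterexamples for small $p$ when $n=2$, and Aleksandrov and Kargaev \cite{AK} treated all $n\geq 2$; see also \cite{BW}.

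Hardy spaces on stratified groups were developed by Folland and Stein \cite{FoSt}. Here horizontal derivatives of harmonic functions need not be harmonic, and the argument of Stein and Weiss does not apply. Christ and Geller \cite{CG} nevertheless proved the Riesz characterisation of $\Hs^1$, by a construction in $\mathsf{BMO}$ that goes back to Uchiyama.

The multiparameter theory includes the work of Gundy and Stein \cite{GS} on the polydisc. On a product of two stratified groups, Cowling, Fan, Li and Yan \cite{CFLY} characterised $\Hs^1$ by double Riesz transformations and by maximal functions, and they observed that the first result extends to more factors. Li, Liang, Wick and Wu \cite{LLWW} have since obtained maximal characterisations on products of spaces of homogeneous type.

This paper concerns the range of exponents in the Riesz characterisation. Each stratified group $G$ comes with a fixed sub-Laplacian $\cL=-\sum_{j=1}^d X_j^2$. We write $\cR_0$ for the identity and $\cR_j$ for $X_j\cL^{-1/2}$. The remaining notation is in Section 2.

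\begin{theorem}\label{thm:product}
Every stratified group $G$ has a critical exponent $p(G)\in[0,1)$ with the following property. Let $\bG=G_1\times\dots\times G_k$, where $G_i$ is stratified of homogeneous dimension $Q_i$, and let $p_0=\max_i p(G_i)$. If $p_0<p\le1$ and $f\in\Ls^2(\bG)$, then $f\in\Hs^p(\bG)$ if and only if all the functions $\cR^{[1]}_{j_1}\otimes\dots\otimes\cR^{[k]}_{j_k}f$ are in $\Ls^p(\bG)$, and
\begin{equation}\label{eq:main}
\|f\|_{\Hs^p(\bG)}\eqsim\sum_{j_1=0}^{d_1}\dots\sum_{j_k=0}^{d_k}\bigl\|\cR^{[1]}_{j_1}\otimes\dots\otimes\cR^{[k]}_{j_k}f\bigr\|_{\Ls^p(\bG)}.
\end{equation}
This equivalence is false when $p=p_0>0$, and when $0<p\le\max_i\,(Q_i-1)/(Q_i+1)$.
\end{theorem}

The case $p=1$ is the Riesz characterisation of \cite{CFLY}. The inequality $p(G)<1$ is a soft consequence of \cite{CG}; for results with $p$ near $1$ on $\R^n$, see Uchiyama \cite{U}. Our main work is to locate the critical exponent.

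\begin{theorem}\label{thm:bounds}
\begin{enumerate}
\item[(a)] If $n\ge2$, then $p(\R^n)<(n-1)/n$.
\item[(b)] If $G$ is of Heisenberg type, with layers of dimensions $d$ and $m$, and $d>16m$, then
\[
p(G)\le 1-\frac{d-16m}{d^2}.
\]
\item[(c)] If $G$ has homogeneous dimension $Q$, then $p(G)\ge(Q-1)/(Q+1)$.
\end{enumerate}
\end{theorem}

To our knowledge, (a) is new even for one factor, and (b) is the first explicit range below $p=1$ for these operators on a nonabelian group. Part (c) adapts the constructions of \cite{W,AK,BW}, and we claim no novelty for it when $G$ is abelian.

For groups of Heisenberg type, $m\le2\log_2d+1$ by the Radon--Hurwitz theorem. So (b) applies to all but finitely many of them, and together with (c) it gives
\[
\frac{1-o(1)}{Q}\le1-p(G)\le\frac{2}{Q+1}\qquad\text{as }Q\to\infty.
\]
Part (a) extends the maximal theorem for harmonic gradients past the limit of subharmonicity.

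\begin{corollary}\label{cor:SW}
Let $n\ge2$ and $p(\R^n)<p\le1$; in particular, $p$ may be equal to or slightly less than $(n-1)/n$. If $F$ is the gradient of a harmonic function on $\R^n\times\R_+$, then
\[
\int_{\R^n}\sup_{|y-x|<t}|F(y,t)|^p\dd x\lesssim\sup_{t>0}\int_{\R^n}|F(x,t)|^p\dd x.
\]
\end{corollary}

The idea behind (a) is as follows. When $p=(n-1)/n$, the Laplacian of $|F|^p$ vanishes on an open set only if $F$ is constant or is the field of a point charge. Such a field oscillates less and less as we descend to the boundary. Hence it cannot account for the oscillation of $F$ at all scales, and on average the Stein--Weiss inequality is strict.

Section 2 collects background material. In Section 3 we define $p(G)$ and reduce the problem to one factor. The three parts of Theorem \ref{thm:bounds} are proved in Sections 4, 5 and 6.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\eqsim B$ if also $B\lesssim A$. We abbreviate the $\Ls^p$ quasinorm to $\|\cdot\|_p$. Matrices carry the Hilbert--Schmidt inner product, and $(a\otimes e)_{li}=a_le_i$.

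\section{Preliminaries}

\subsection{Stratified groups}
Let $G$ be a stratified group with identity $o$, dilations $\delta_t$ and homogeneous dimension $Q$. The left-invariant fields $X_1,\dots,X_d$ are a basis of the first layer, and $\nabla=(X_1,\dots,X_d)$. We write $|x|$ for the control distance from $o$ to $x$, $B(x,t)$ for the corresponding balls, and $\phi_t=t^{-Q}\phi\circ\delta_{1/t}$. Set
\[
\cR f=(\cR_0f,\cR_1f,\dots,\cR_df).
\]
The operators $\cR_j$ and $\cR_j^*$, where $j\geq1$, are convolutions with homogeneous kernels that are smooth away from $o$ \cite{Fo}. If $\eta\in C_c^\infty(\R_+)$, then $\eta(\cL)$ has a Schwartz kernel, whose seminorms are controlled by derivatives of $\eta$ \cite{Hul}. Let $\mathscr D$ be the space of Schwartz functions $f$ such that $\eta(\cL)f=f$ for some such $\eta$.

\subsection{Hardy spaces}
We set $\Hs^p=\Ls^p$ when $p>1$. Fix $r\in(0,1)$, and let $\cM$ be a grand maximal operator of sufficiently high order. We use the following facts, in which $f\in\Ls^2(G)$ and $r\le p\le2$; see \cite[Chapters 2, 3, 6 and 7]{FoSt}.
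\begin{enumerate}
\item[(H1)] $\|f\|_{\Hs^p}\eqsim\|\cM f\|_p$. There is $N$ such that for each Schwartz function $\phi$,
\[
|f*\phi_s(y)|\lesssim_\phi(1+|x^{-1}y|/s)^N\cM f(x).
\]
\item[(H2)] For each $\lambda>0$ there is a Calder\'on--Zygmund decomposition $f=g_\lambda+b_\lambda$, with
\[
|g_\lambda|\lesssim\min\{\cM f,\lambda\}\qquad\text{and}\qquad\|b_\lambda\|_{\Hs^r}^r\lesssim\int_{\{\cM f>\lambda\}}(\cM f)^r.
\]
\item[(H3)] The operators $\cR_j$ and $\cR_j^*$ are bounded on $\Hs^p$, and $\|\cR f\|_p\lesssim\|f\|_{\Hs^p}$. The space $\mathscr D$ is dense in $\Hs^p$.
\item[(H4)] Take a real $\eta\in C_c^\infty(\R_+)$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}s)^2=1$ for $s>0$, and let $\mathcal Sf$ be the $\ell^2$-valued function $(\eta(2^{-j}\cL)f)_j$. Then $\|f\|_{\Hs^p}\eqsim\|\mathcal Sf\|_p$; see also \cite[Section 8.1]{HRRV}.
\item[(H5)] $\|f\|_{\Hs^p}\lesssim\|\mathcal Af\|_p$, where
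\[
\mathcal Af(x)^2=\iint_{|x^{-1}y|<t}|t\partial_t\mathrm e^{-t\sqrt\cL}f(y)|^2\,\frac{\mathrm dy\dd t}{t^{Q+1}}.
\]
\end{enumerate}
For (H5), write $f=\int_0^\infty\zeta(t^2\cL)\,t\partial_t\mathrm e^{-t\sqrt\cL}f\dd t/t$ with $\zeta\in C_c^\infty(\R_+)$. The kernel of $\zeta(\cL)$ is a Schwartz function with vanishing moments, so this synthesis maps the tent space $T^p$ into $\Hs^p$, as in \cite{CMS}.

\subsection{Harmonic gradients}\label{ssec:grad}
Let $0<p\le1$ and let $f\in\mathscr D$ be real-valued. Put $X_0=\partial_t$ and $\Delta=\sum_{l=0}^dX_l^2$, and define
\[
u=\mathrm e^{-t\sqrt\cL}\cL^{-1/2}f,\qquad F=(X_0u,\dots,X_du),\qquad H=(X_lF_i)_{l,i=0}^d.
\]
Then $\operatorname{tr}H=\Delta u=0$ and $|F(\cdot,0)|=|\cR f|$. All derivatives of $F$ decrease rapidly on $G\times[0,\infty)$. Let $e=F/|F|$; where $F=0$, let $e$ be any unit vector.

For $\epsilon>0$, set $\Phi(\xi)=(|\xi|^2+\epsilon^2)^{p/2}-\epsilon^p$ and $Y=\Phi'(F)$. The matrix $Y'=(X_lY_i)$ is
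\begin{equation}\label{eq:Y}
Y'=p(|F|^2+\epsilon^2)^{p/2-1}H_\vartheta,\qquad H_\vartheta=H-\vartheta(2-p)\,He\otimes e,
\end{equation}
where $\vartheta=|F|^2/(|F|^2+\epsilon^2)\in[0,1]$. Since $\Delta(\Phi(F))=\langle Y',H\rangle+Y\cdot\Delta F$, Green's formula gives
\begin{equation}\label{eq:Green}
\iint t\,\bigl(\langle Y',H\rangle+Y\cdot\Delta F\bigr)\dd x\dd t=\int_G\Phi(F(x,0))\dd x\le\|\cR f\|_p^p.
\end{equation}

Let $F^\sharp(x,t)$ be the supremum of $|F|$ over $B(x,t)\times[t/2,3t/2]$.

\begin{lemma}\label{lem:J}
With this notation,
\[
\|f\|_{\Hs^p}^p\lesssim\mathcal J(f):=\iint t\,|\partial_tF_0|^2\,(F^\sharp)^{p-2}\dd x\dd t.
\]
\end{lemma}

\begin{proof}
Let $F^*(x)=\sup\{|F(y,t)|:|x^{-1}y|<4t\}$. We first check that $\|F^*\|_p\lesssim\|f\|_{\Hs^p}$. Let $\phi$ be the kernel of $\mathrm e^{-\cL}$. As $X_j\phi$ has integral zero, $X_j\phi=\sum_{l=1}^d\widetilde X_l\phi^{jl}$, where the $\widetilde X_l$ are the right-invariant fields and the $\phi^{jl}$ are Schwartz functions \cite[Chapter 1]{FoSt}. Hence
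\[
X_j\mathrm e^{-s^2\cL}\cL^{-1/2}f=\sum_{l=1}^d(\cR_lf)*\phi^{jl}_s\qquad(1\le j\le d).
\]
Also $\mathrm e^{-t\sqrt\cL}=\pi^{-1/2}\int_0^\infty ts^{-2}\mathrm e^{-t^2/4s^2}\mathrm e^{-s^2\cL}\dd s$. The integral of $(1+t/s)^N$ against this subordinating measure is finite and independent of $t$. So $F^*\lesssim\sum_{l=0}^d\cM(\cR_lf)$ by (H1), and (H3) gives the bound.

If $|x^{-1}y|<t$, then $F^\sharp(y,t)\le F^*(x)$. Since $F_0=-\mathrm e^{-t\sqrt\cL}f$,
\[
\mathcal Af(x)^2\le F^*(x)^{2-p}\iint_{|x^{-1}y|<t}|t\partial_tF_0|^2(F^\sharp)^{p-2}\,\frac{\mathrm dy\dd t}{t^{Q+1}}.
\]
By (H5), H\"older's inequality and Fubini's theorem,
\[
\|f\|_{\Hs^p}^p\lesssim\bigl(\|f\|_{\Hs^p}^p\bigr)^{1-p/2}\mathcal J(f)^{p/2}.
\]
The left hand side is finite, so the lemma follows.
\end{proof}

\subsection{Products of stratified groups}
On $\bG=G_1\times\dots\times G_k$, a superscript $[i]$ indicates an operator that acts in the $i$th variable. As in \cite{CFLY}, we use the square function to define
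\[
\|f\|_{\Hs^p(\bG)}=\bigl\|\mathcal S^{[1]}\otimes\dots\otimes\mathcal S^{[k]}f\bigr\|_{\Ls^p(\bG;\,\ell^2(\mathbb Z^k))}.
\]
The space $\Hs^p(\bG)$ is the completion of the set of $f\in\Ls^2(\bG)$ for which this is finite.

\section{The critical exponent}

\begin{definition}
Let $I(G)$ be the set of $p\in(0,1]$ such that
\begin{equation}\label{eq:apriori}
\|f\|_{\Hs^p}\lesssim\|\cR f\|_p\qquad\forall f\in\Hs^p(G)\cap\Ls^2(G).
\end{equation}
We define $p(G)=\inf\{p:[p,1]\subseteq I(G)\}$.
\end{definition}

By \cite{CG}, $1\in I(G)$. By (H3), it is enough to verify \eqref{eq:apriori} for real $f\in\mathscr D$.

\subsection{Stability}
The next result is a real-variable form of the stability theorems of \v Sne\u\i berg \cite{Sn} and Kalton and Mitrea \cite{KM}. We give a proof because we need the second exponent $p'$.

\begin{proposition}\label{prop:stable}
For each $q\in I(G)$ there is $\varepsilon>0$ such that, if $|p-q|<\varepsilon$ and $|p'-q|<\varepsilon$, then $\|f\|_{\Hs^p}\lesssim\|\cR f\|_p$ for all $f\in\Hs^{p'}\cap\Ls^2$. In particular, $I(G)$ is open in $(0,1]$.
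\end{proposition}

\begin{proof}
Put $r=q/2$ and $\varphi(s)=\min\{s^r,s^2\}$. For $f\in\Ls^2$ and $\lambda>0$, define
\[
A(\lambda)=\lambda^q\int_G\varphi(\cM f/\lambda),\qquad B(\lambda)=\lambda^q\int_G\varphi(|\cR f|/\lambda).
\]
We claim that, whenever $0<\mu<\lambda$,
\begin{equation}\label{eq:band}
\int_\mu^\lambda A(\sigma)\,\frac{\mathrm d\sigma}{\sigma}\le C\int_\mu^\lambda B(\sigma)\,\frac{\mathrm d\sigma}{\sigma}+C\bigl(A(\mu)+A(\lambda)\bigr).
\end{equation}
This is clear if $\lambda<2\mu$. Otherwise,
\[
\int_\mu^\lambda\sigma^q\varphi(s/\sigma)\,\frac{\mathrm d\sigma}{\sigma}\eqsim\Theta(s):=\min\{\mu^{q-2}s^2,\ s^q,\ \lambda^{q-r}s^r\}.
\]
Note that $\Theta(s+s')\lesssim\Theta(s)+\Theta(s')$ and $s^q\le\Theta(s)+\mu^{q-r}s^r+\lambda^{q-2}s^2$.

Write $f=g_\mu+h+b_\lambda$, where $h=g_\lambda-g_\mu=b_\mu-b_\lambda$, and let $E=A(\mu)+A(\lambda)$. By (H2),
\[
\mu^{q-2}\|g_\mu\|_2^2+\lambda^{q-r}\|b_\lambda\|_{\Hs^r}^r+\lambda^{q-2}\|h\|_2^2+\mu^{q-r}\|h\|_{\Hs^r}^r\lesssim E.
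\]
In particular $h\in\Hs^q\cap\Ls^2$. Using $q\in I(G)$, and the bounds for $\cM$ and $\cR$ on $\Ls^2$ and $\Hs^r$, we get
\begin{align*}
\int\Theta(\cM f)&\lesssim\|\cM h\|_q^q+E\lesssim\|\cR h\|_q^q+E\\
&\lesssim\int\Theta(|\cR h|)+E\lesssim\int\Theta(|\cR f|)+E.
\end{align*}
This proves \eqref{eq:band}.

Now let $f\in\Hs^{p'}$ and $w(\sigma)=\min\{\sigma^{p-q},L\sigma^{p'-q}\}$, where $L>0$. For $r<s<2$, the integral $\int_0^\infty A(\sigma)\sigma^{s-q}\dd\sigma/\sigma$ is a constant multiple of $\|\cM f\|_s^s$, and likewise for $B$. Thus $\int Aw\dd\sigma/\sigma<\infty$.

Each set $\{w>y\}$ is an interval. Apply \eqref{eq:band} to it and integrate over $y>0$. An endpoint at $0$ or $\infty$ contributes nothing, because $A$ tends to zero along some sequence approaching that endpoint. Since $|\sigma w'|\le\varepsilon w$, we obtain
\[
\int_0^\infty Aw\,\frac{\mathrm d\sigma}{\sigma}\le C\int_0^\infty Bw\,\frac{\mathrm d\sigma}{\sigma}+C\varepsilon\int_0^\infty Aw\,\frac{\mathrm d\sigma}{\sigma}.
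\]
Take $\varepsilon<\min\{r,1/(2C)\}$, absorb the last term, and let $L\to\infty$.
\end{proof}

\begin{corollary}\label{cor:one}
We have $p(G)<1$ and $p(G)\notin I(G)$. If $p(G)<p\le1$, then $\|\mathcal Sf\|_p\eqsim\|\cR f\|_p$ for all $f\in\Ls^2(G)$, and if one side is finite then so is the other.
\end{corollary}

\begin{proof}
The first two assertions hold because $I(G)$ is open and contains $1$. For the last, by (H3), (H4) and \eqref{eq:apriori}, we need only show that $f\in\Hs^p$ when $\cR f\in\Ls^p\cap\Ls^2$. In this case $\cR f\in\Ls^s$ for all $s\in[p,2]$. Let $q=\inf\{s\in[p,2]:f\in\Hs^s\}$. Then $q\le1$, since $f=\cR_0f$, and so $q\in I(G)$. By Proposition \ref{prop:stable}, $f\in\Hs^s$ for all $s\in[p,2]$ near $q$. Hence $q=p$ and $f\in\Hs^p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}
We use the randomisation argument of \cite{CFLY}. Let $p>p_0$, and take $(f_\nu)\in\Ls^2(G_i;\ell^2)$ and independent random signs $r_\nu$. The series $\sum_\nu r_\nu f_\nu$ converges in $\Ls^2(G_i)$ almost surely. Apply Corollary \ref{cor:one} to its sum, raise to the power $p$, and take expectations. The Khinchin--Kahane inequality in Hilbert spaces gives
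\[
\Bigl\|\Bigl(\sum_\nu|\mathcal Sf_\nu|^2\Bigr)^{1/2}\Bigr\|_p\eqsim\Bigl\|\Bigl(\sum_\nu|\cR f_\nu|^2\Bigr)^{1/2}\Bigr\|_p.
\]
So the one-factor equivalence holds for $\Ls^2$ functions with values in a separable Hilbert space. Operators in different variables commute. By Fubini's theorem, we may therefore replace $\mathcal S^{[i]}$ by $\cR^{[i]}$ in $\|\mathcal S^{[1]}\otimes\dots\otimes\mathcal S^{[k]}f\|_p$, for one $i$ at a time. This proves \eqref{eq:main}.

Conversely, \eqref{eq:main} applied to tensor products implies that $p\in I(G_i)$ for every $i$. The last assertion of the theorem thus follows from Corollary \ref{cor:one} and Proposition \ref{prop:fail} below. \qed

\section{Euclidean factors}

In this section $G=\R^n$, where $n\ge2$, and $p=(n-1)/n$. Thus $2-p=(n+1)/n$.

\subsection{The defect in subharmonicity}
For a real symmetric matrix $H$ of size $n+1$ and trace zero, and a unit vector $e$, let
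\[
\mathcal K(H,e)=|H|^2-\frac{n+1}{n}|He|^2.
\]
Let $P=I-e\otimes e$, and let $H^\circ$ be the trace-free part of $PHP$, regarded as an operator on $e^\perp$. Expanding in a basis that contains $e$, we find that
\[
\mathcal K(H,e)=\frac{n-1}{n}|PHe|^2+|H^\circ|^2.
\]
Hence $\mathcal K\ge0$, and
\begin{equation}\label{eq:equality}
\mathcal K(H,e)=0\quad\Longrightarrow\quad H=\lambda\bigl(I-(n+1)e\otimes e\bigr)\ \text{ for some }\lambda\in\R.
\end{equation}

Let $F$ be the gradient of a real harmonic function on $\R^n\times\R_+$, and write $DF$ for its derivative. Define $\Psi(\xi)=|\xi|^{p/2-1}\xi$, with $\Psi(0)=0$. We recall the elementary estimate
\begin{equation}\label{eq:Psi}
|\Psi(\xi)-\Psi(\xi')|\eqsim(|\xi|+|\xi'|)^{p/2-1}|\xi-\xi'|.
\end{equation}
For $z=(x,t)$, let $B_z$ be the ball in $\R^{n+1}$ with centre $z$ and radius $t/2$, and set
\[
\cE(z)=\Bigl(\osc_{B_z}\Psi(F)\Bigr)^2,\qquad\cD=|F|^{p-2}\,\mathcal K(DF,F/|F|).
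\]
Here $\osc$ is the diameter of the range, and $\cD=0$ where $F=0$. Finally, let
\[
\Omega=\{|x|<4,\ 0<t<4\},\qquad\Omega_\theta=\{|x|<1,\ \theta<t<2\theta\}.
\]

\begin{lemma}\label{lem:decay}
For every $\eta>0$ there exist $\theta\in(0,1)$ and $C$ such that, for all such $F$,
\begin{equation}\label{eq:decay}
\int_{\Omega_\theta}\cE\,\frac{\mathrm dz}{t}\le\eta\int_\Omega\cE\dd z+C\int_\Omega t^2\cD\dd z.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and suppose that no $C$ works. We will show that $\eta\lesssim\theta$, with a constant that depends only on $n$; this proves the lemma.

Both $\cE$ and $\cD$ are homogeneous of degree $p$ in $F$. So there are harmonic gradients $F_\nu$ with
\[
\int_{\Omega_\theta}\cE_\nu\,\frac{\mathrm dz}{t}=1,\qquad\int_\Omega\cE_\nu\dd z\le\frac1\eta,\qquad\int_\Omega t^2\cD_\nu\dd z\to0.
\]
The ball with centre $z$ and radius $t/8$ lies in $B_{z'}$ whenever $|z'-z|<t/8$. The second condition therefore bounds the oscillation of $\Psi(F_\nu)$ on this ball, for each $z\in\Omega$. By chaining, $\Psi(F_\nu)-\Psi(F_\nu(z_0))$ is locally bounded in $\Omega$, uniformly in $\nu$, where $z_0=(0,1)$. Note also that the balls $B_z$, for $z\in\Omega_\theta\cup\Omega_1$, lie in a compact subset of $\Omega$. Let $\rho_\nu=|F_\nu(z_0)|$. After passing to a subsequence, we are in one of two cases.

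\emph{Case 1}: the sequence $\rho_\nu$ is bounded.
Then the $F_\nu$ are locally bounded. We may assume that they converge in $C^\infty_{\mathrm{loc}}(\Omega)$ to a harmonic gradient $F$. On $\Omega_\theta\cup\Omega_1$, the $\cE_\nu$ converge uniformly to the corresponding function $\cE$ for $F$. In particular $F$ is not constant. Moreover $\cD=0$ for this limit.

On a ball where $F\ne0$, consider $K=|F|^{-(n+1)/n}F$. By \eqref{eq:equality},
\[
DK=|F|^{-(n+1)/n}\Bigl(DF-\frac{n+1}{n}\,(DF)e\otimes e\Bigr)=\kappa I
\]
for a scalar function $\kappa$. Each component $K_i$ then depends only on $z_i$, so $\kappa$ is constant. It is not zero, because $F$ is analytic and nonconstant. As $F=|K|^{-n-1}K$, we conclude by analytic continuation that
\[
F(z)=c\,\frac{z-a}{|z-a|^{n+1}}\qquad\forall z\in\Omega,
\]
where $c\ne0$ and $a\notin\Omega$.

If $z\in\Omega_\theta\cup\Omega_1$, then $|z-a|\ge t$. Since $\Psi(F)$ is a radial field of length $|c|^{p/2}|z-a|^{-(n-1)/2}$,
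\[
\cE(z)\eqsim|c|^p\,t^2\,|z-a|^{-n-1}.
\]
It follows that $\int_{\Omega_1}\cE\dd z\eqsim|c|^p(1+|a|)^{-n-1}$. On the other hand,
\[
\int_{\Omega_\theta}\cE\,\frac{\mathrm dz}{t}\lesssim\theta\,|c|^p(1+|a|)^{-n-1}.
\]
Indeed, if $|a|\ge4$ then $|z-a|\eqsim|a|$ on $\Omega_\theta$. If $|a|<4$, we use $|z-a|\gtrsim t+|x-a'|$, where $a'$ is the projection of $a$ to $\R^n$, together with $\int_{\R^n}t^2(t+|x|)^{-n-1}\dd x\eqsim t$. Thus $1\lesssim\theta/\eta$.

\emph{Case 2}: $\rho_\nu\to\infty$.
Now $|F_\nu|^{p/2}=\rho_\nu^{p/2}+O(1)$, so $|F_\nu|/\rho_\nu\to1$ locally uniformly. By \eqref{eq:Psi}, the harmonic gradients
\[
V_\nu=\rho_\nu^{p/2-1}\bigl(F_\nu-F_\nu(z_0)\bigr)
\]
are locally bounded. We may assume that $V_\nu\to V$ in $C^\infty_{\mathrm{loc}}(\Omega)$, and that $F_\nu/\rho_\nu$ tends to a constant unit vector $e$. Then $\cD_\nu\to\mathcal K(DV,e)$, so this limit vanishes.

By \eqref{eq:equality}, $DV=\lambda(I-(n+1)e\otimes e)$ for a function $\lambda$. In coordinates that diagonalise this constant matrix, the $i$th component of $V$ depends only on $z_i$. So $\lambda$ is constant. By \eqref{eq:Psi} again, $\cE_\nu(z)\eqsim(\osc_{B_z}V_\nu)^2$ on $\Omega_\theta\cup\Omega_1$ for large $\nu$, and the right hand side converges uniformly to a constant multiple of $\lambda^2t^2$. Hence $1\lesssim\lambda^2\theta^2\lesssim\theta^2/\eta$.
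\end{proof}

\subsection{The endpoint}

\begin{proposition}\label{prop:endpoint}
If $n\ge2$, then $(n-1)/n\in I(\R^n)$.
\end{proposition}

\begin{proof}
Take a real $f\in\mathscr D$ and define $F$ as in Section \ref{ssec:grad}. Here $\Delta F=0$ and $\langle H_\vartheta,H\rangle\ge\mathcal K(H,e)$. Letting $\epsilon\to0$ in \eqref{eq:Green}, we get
\begin{equation}\label{eq:defect}
p\iint t\,\cD\dd x\dd t\le\|\cR f\|_p^p.
\end{equation}
Let $\mathcal I=\iint\cE\dd x\dd t/t$. This is finite, because $\cE(z)\lesssim(\osc_{B_z}F)^p\lesssim_N t^p(1+|z|)^{-N}$ for every $N$.

Apply \eqref{eq:decay} to the field $(x,t)\mapsto F(x_0+\rho x,\rho t)$, and integrate with respect to $\mathrm dx_0\dd\rho/\rho$ over $\R^n\times\R_+$. With $\omega_n$ the volume of the unit ball of $\R^n$, this gives
\[
(\omega_n\log2)\,\mathcal I\le\eta|\Omega|\,\mathcal I+C|\Omega|\iint t\,\cD\dd x\dd t.
\]
We choose $\eta$ small and use \eqref{eq:defect} to see that $\mathcal I\lesssim\|\cR f\|_p^p$.

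By the interior estimate for harmonic functions and \eqref{eq:Psi},
\[
|t\partial_tF_0(z)|\lesssim\osc_{B_z}F\lesssim F^\sharp(z)^{1-p/2}\,\cE(z)^{1/2}.
\]
Thus $\mathcal J(f)\lesssim\mathcal I$, and Lemma \ref{lem:J} gives \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(a)]
By \cite{SW,FeS}, the set $I(\R^n)$ contains $((n-1)/n,1]$. It contains $(n-1)/n$ by Proposition \ref{prop:endpoint}, and it is open by Proposition \ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SW}]
Suppose that $M=\sup_t\|F(\cdot,t)\|_p$ is finite. The mean value inequality for powers of harmonic functions \cite{FeS} gives $|F(x,t)|\lesssim Mt^{-n/p}$. So $F(\cdot,s)\in\Ls^2$ for $s>0$, and $F(\cdot,s+t)$ is its Poisson integral. By the Cauchy--Riemann equations, $F(\cdot,s)=(-f,\cR_1f,\dots,\cR_nf)$ for some $f\in\Ls^2$ depending on $s$. By Corollary \ref{cor:one} and (H3), each component of $F(\cdot,s)$ has $\Hs^p$ quasinorm at most $CM$. The Poisson nontangential maximal function of $F(\cdot,s)$ therefore has $\Ls^p$ quasinorm at most $CM$. Let $s\to0$ and use Fatou's lemma.
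\end{proof}

\section{Factors of Heisenberg type}

A stratified group of step two is of Heisenberg type \cite{Ka} if its second layer has a basis $Z_1,\dots,Z_m$ such that
\[
[X_i,X_j]=\sum_{\alpha=1}^mJ^\alpha_{ij}Z_\alpha,\qquad J^\alpha J^\gamma+J^\gamma J^\alpha=-2\delta_{\alpha\gamma}I.
\]
We extend the skew matrices $J^\alpha$ to $\R^{1+d}$ by a zero row and column.

The components of $F$ are no longer harmonic. However, each central derivative is an average of many horizontal commutators, so the error becomes small after an integration by parts. This device is familiar from Greenleaf's eigenvalue estimate \cite{Gr}.

\subsection{An integrated convexity identity}
We use the notation of Section \ref{ssec:grad}. From the commutation relations,
\[
\Delta F_j=2\sum_{\alpha,i}J^\alpha_{ij}Z_\alpha F_i\qquad\text{and}\qquad Z_\alpha=\frac2d\sum_{k,l}J^\alpha_{kl}X_kX_l.
\]
Integration by parts on $G$ now shows that, for each $t$,
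\[
\int_GY\cdot\Delta F\dd x=-\frac4d\int_G\beta(Y',H)\dd x,\qquad\text{where }\ \beta(A,B)=\sum_\alpha\langle A,J^\alpha BJ^\alpha\rangle.
\]
Hence, by \eqref{eq:Y} and \eqref{eq:Green},
\begin{equation}\label{eq:convex}
p\iint t\,(|F|^2+\epsilon^2)^{p/2-1}\,\mathcal B_\vartheta\dd x\dd t\le\|\cR f\|_p^p,
\end{equation}
where $\mathcal B_\vartheta=\langle H_\vartheta,H\rangle-(4/d)\beta(H_\vartheta,H)$. Besides $\operatorname{tr}H=0$, we know that $H-H^T=\sum_\alpha(Z_\alpha u)J^\alpha$.

\begin{lemma}\label{lem:algebra}
Suppose that $d>16m$ and $1-(d-16m)/d^2<p\le1$. Then $\mathcal B_\vartheta\gtrsim|H|^2$ for all $\vartheta\in[0,1]$, all unit vectors $e$, and all real matrices $H$ of trace zero such that $H-H^T$ is in the span of the $J^\alpha$.
\end{lemma}

\begin{proof}
The form $\beta$ is symmetric, and $|\beta(A,A)|\le m|A|^2$. Thus $\mathcal B_0\ge\frac34|H|^2$. As $\mathcal B_\vartheta$ is affine in $\vartheta$, it remains to treat $\mathcal B_1$.

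Let $P=I-e\otimes e$, $a=He$, $s=a\cdot e$ and $B=HP$. Then $H=a\otimes e+B$ and $H_1=(p-1)a\otimes e+B$. Since $\langle B,P\rangle=\operatorname{tr}B=-s$ and $P$ has rank $d$, we may write
\[
B=-\frac sdP+B',\qquad|B|^2=\frac{s^2}{d}+y^2,\qquad\text{where }y=|B'|.
\]

We first show that
\begin{equation}\label{eq:a}
|a|^2\le s^2+4y^2.
\end{equation}
Let $W=H-H^T$. On $\R^d$, this is a multiple of an orthogonal matrix, so $|W|^2\ge d|We|^2$. Hence
\[
(d-2)|We|^2\le|W|^2-2|We|^2=|PWP|^2=|P(B'-B'^T)P|^2\le4y^2,
\]
and so $|We|\le y$. Also $Pa=We+B'^Te$. Thus $|Pa|\le2y$, which is \eqref{eq:a}.

Next, for any matrix $A$,
\[
\beta(a\otimes e,A)=-\sum_\alpha\langle J^\alpha a\otimes J^\alpha e,A\rangle.
\]
This vanishes when $A=a\otimes e$, and its modulus is at most $m|a|$ when $A=P$. The matrices $J^\alpha a\otimes J^\alpha e$ are mutually orthogonal and have norm at most $|a|$, so $|\beta(a\otimes e,B')|\le\sqrt m\,|a|y$. Since $|s|\le|a|$,
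\[
\frac4d|\beta(a\otimes e,B)|\le\frac{4m}{d^2}|a|^2+\frac{4\sqrt m}{d}|a|y\le\frac{12m}{d^2}|a|^2+\frac{y^2}{2}.
\]
Therefore
\begin{align*}
\mathcal B_1&=(p-1)|a|^2+|B|^2-\frac4d\bigl(p\,\beta(a\otimes e,B)+\beta(B,B)\bigr)\\
&\ge\frac{d-4m}{d^2}\,s^2+\frac{y^2}{4}-\Bigl(1-p+\frac{12m}{d^2}\Bigr)|a|^2\\
&\ge\Bigl(\frac{d-16m}{d^2}-(1-p)\Bigr)(s^2+4y^2).
\end{align*}
In the last step we used \eqref{eq:a} and $4/d<1/4$. Finally, $|H|^2\le2(s^2+4y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}(b)]
Take $p$ as in Lemma \ref{lem:algebra} and let $\epsilon\to0$ in \eqref{eq:convex}. Since $|F|\le F^\sharp$ and $|\partial_tF_0|\le|H|$, we get $\mathcal J(f)\lesssim\|\cR f\|_p^p$. By Lemma \ref{lem:J}, $p\in I(G)$.
\end{proof}

\section{Failure for small exponents}

Let $G$ be any stratified group. The following result contains Theorem \ref{thm:bounds}(c).

\begin{proposition}\label{prop:fail}
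If $0<p\le(Q-1)/(Q+1)$, then $p\notin I(G)$.
\end{proposition}

As $I(G)$ is open, we may assume that $p<(Q-1)/(Q+1)$. We combine Wolff's iteration \cite{W} with the dipole used in \cite{AK,BW}.

\subsection{The dipole}
By the formula $\sqrt\cL=c\int_0^\infty(I-\mathrm e^{-s\cL})s^{-3/2}\dd s$, the kernel of $\sqrt\cL$ away from $o$ is $-h$, where $h$ is positive, smooth and homogeneous of degree $-Q-1$. Thus $|\{h>s\}|=c's^{-\tau}$, where $\tau=Q/(Q+1)$. By the layer cake formula,
\begin{equation}\label{eq:dipole}
\begin{aligned}
\int_G(|1-h|^p-1)\dd x&=c'p\int_0^\infty\operatorname{sgn}(s-1)|s-1|^{p-1}s^{-\tau}\dd s\\
&=c'p\int_0^1(1-s)^{p-1}\bigl(s^{\tau-p-1}-s^{-\tau}\bigr)\dd s<0.
\end{aligned}
\end{equation}
Here we replaced $s$ by $1/s$ on $(1,\infty)$, and used $p<2\tau-1$.

Fix a real $\psi\in C_c^\infty(G)$ with integral $1$. By homogeneity, $|\sqrt\cL\psi_\sigma|\lesssim h$ uniformly in $\sigma$. Since $p(Q+1)<Q$, as $\sigma\to0$,
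\begin{equation}\label{eq:bump}
\sqrt\cL\psi_\sigma\to-h\ \text{ in }\Ls^p_{\mathrm{loc}}\qquad\text{and}\qquad\|\nabla\psi_\sigma\|_p\to0.
\end{equation}

Fix an integer $N>Q/p$. Let $\mathscr C$ be the space of real $g\in C_c^\infty(G)$ that annihilate all polynomials of homogeneous degree at most $N$. If $g\in\mathscr C$, then each $X_jg$ is a multiple of an $\Hs^p$ atom. Hence $f=\sqrt\cL g=\sum_{j=1}^d\cR_j^*X_jg$ is in $\Hs^p\cap\Ls^2$, and $\cR f=(\sqrt\cL g,\nabla g)$.

\begin{lemma}\label{lem:correct}
There is $\gamma\in(0,1)$ such that for every ball $B$ there are functions $g_\nu\in\mathscr C$ with $\|g_\nu\|_1\to0$, $\|\nabla g_\nu\|_p\to0$ and
\[
\limsup_{\nu\to\infty}\|\chi_B+\sqrt\cL g_\nu\|_p^p\le(1-\gamma)|B|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dipole}, we may fix $R_0$ and $\kappa>0$ such that $h\le1/2$ outside $B(o,R_0)$ and
\[
\int_{B(o,R_0)}(|1-h|^p-1)\dd x=-2\kappa.
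\]
For $R>R_0$ and small $\rho>0$, take a maximal $2R\rho$-separated set $\{a_i\}$ in $\frac12B$. Its cardinality is comparable to $|B|(R\rho)^{-Q}$. Define
\[
U(x)=\sum_i\rho^{Q+1}h(a_i^{-1}x).
\]
For each $x$, at most one $a_i$ lies in $B(x,R\rho)$, and the other terms add up to at most $CR^{-Q-1}$. Fix $R$ so that $CR^{-Q-1}\le1/2$ and $(CR^{-Q-1})^p|B(o,R_0)|\le\kappa$. Then $0\le U\le1$ outside the balls $B(a_i,R_0\rho)$, while
\[
\int_{B(a_i,R_0\rho)}(|1-U|^p-1)\dd x\le-\kappa\rho^Q.
\]
Summing over $i$, we see that $\int_B|1-U|^p\le(1-\gamma)|B|$, with $\gamma>0$ independent of $B$ and $\rho$. Also $U=O(\rho)$ outside $B$.

Now let $g=\sum_i\rho^{Q+1}\psi_\sigma(a_i^{-1}\cdot)-\phi$. Here $\phi$ is chosen from a fixed finite dimensional subspace of $C_c^\infty(B)$ so that $g\in\mathscr C$. The sum has $\Ls^1$ norm $O(\rho)$, so we may take $\phi=O(\rho)$ in $C^\infty$. Hence $\|g\|_1=O(\rho)$.

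Let $\rho\to0$, and let $\sigma=\sigma(\rho)$ tend to zero fast enough. By \eqref{eq:bump}, $\|\nabla g\|_p\to0$, and $\sqrt\cL g+U\to0$ in $\Ls^p(2B)$. Outside $2B$, Taylor's formula and the vanishing moments give
\[
|\sqrt\cL g(x)|\lesssim_B\rho\,(1+|x|)^{-Q-N-2},
\]
which tends to zero in $\Ls^p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fail}}
Let $f\in\Ls^p(G)$ be real. Approximate $f$ in $\Ls^p$ by a finite sum $\sum_ic_i\chi_{B_i}$ with disjoint balls $B_i$, and apply Lemma \ref{lem:correct} to each ball. Since $\|\cdot\|_p^p$ is subadditive, we obtain $g\in\mathscr C$, with $\|g\|_1$ and $\|\nabla g\|_p$ as small as we please, such that
\[
\|f+\sqrt\cL g\|_p^p\le(1-\gamma/2)\|f\|_p^p.
\]
Repeating this finitely many times, we find for each $\epsilon>0$ a function $g\in\mathscr C$ with
\begin{equation}\label{eq:clean}
\|f+\sqrt\cL g\|_p+\|\nabla g\|_p+\|g\|_1<\epsilon.
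\end{equation}

Take a nonzero, finitely supported real measure $\mu$ that annihilates the polynomials of homogeneous degree at most $N$. Away from the support of $\mu$, we have $\sqrt\cL\mu=-\mu*h$, which is unbounded. So there is $\varphi\in C_c^\infty(G)$ with $\langle\mu,\sqrt\cL\varphi\rangle=1$. The function $\sqrt\cL\varphi$ is bounded and continuous.

Let $g_0=\mu*\psi_\sigma\in\mathscr C$. By \eqref{eq:bump}, we may choose $\sigma$ so that $\|\nabla g_0\|_p<\epsilon$ and $|\langle g_0,\sqrt\cL\varphi\rangle-1|<\epsilon$. Take $g$ as in \eqref{eq:clean} for the function $\sqrt\cL g_0$, and let $f_\epsilon=\sqrt\cL(g_0+g)\in\Hs^p\cap\Ls^2$. Then
\[
\|\cR f_\epsilon\|_p\lesssim\epsilon\qquad\text{and}\qquad\langle f_\epsilon,\varphi\rangle=1+O(\epsilon).
\]
But $|\langle f_\epsilon,\varphi\rangle|\lesssim_\varphi\|f_\epsilon\|_{\Hs^p}$ by (H1). Hence \eqref{eq:apriori} fails. \qed

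\section{Concluding remarks}

Theorem \ref{thm:bounds}(c) shows that $p=1$ is the only exponent in $(0,1]$ for which the characterisation of \cite{CFLY} holds on all products of stratified groups.

We have not determined $p(G)$ exactly. For $n\ge2$ we have
\[
\frac{n-1}{n+1}\le p(\R^n)<\frac{n-1}{n},
\]
and the gain on the right is not effective, since Lemma \ref{lem:decay} is proved by compactness. We do not know whether the lower bound is sharp, or whether $I(G)$ is always an interval. The constant $16$ in Theorem \ref{thm:bounds}(b) has not been optimised. For the groups that (a) and (b) do not cover, such as the three dimensional Heisenberg group, our only upper bound is $p(G)<1$. It would be interesting to decide whether $p(G)\le(Q-1)/Q$ for every stratified group.

\end{document}
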